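\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\overline{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Allen-Cahn Equation with Measurable Mobility]{Homogenization of the Allen-Cahn Equation with Bounded Measurable Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Allen-Cahn equation with an oscillating, anisotropic mobility to converge to mean curvature flow with a prescribed effective mobility: the average of the mobility across the transition layer must converge weakly-$*$ to the effective one. No structure, length scale, or regularity in the space variable is assumed. In particular, Morfe's periodic homogenization theorem extends to stationary ergodic media, for any ratio between the scale of the medium and the width of the layer. We also prove an algebraic error estimate that remains valid past singularities. The proof uses no correctors. It shows instead that a nearly flat layer follows the heat equation.
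\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the sharp interface limit of the Allen-Cahn equation when the mobility oscillates in space in an arbitrary way. For $d\ge2$ and $u_0\in UC(\R^d;[-1,1])$, consider
\begin{equation}\label{E:AC}
\left\{\begin{array}{rl}
m^\ep(x,\ep Du^\ep)u^\ep_t-\Delta u^\ep+\ep^{-2}W'(u^\ep)=0&\text{in }\R^d\times(0,\infty),\\
u^\ep=u_0&\text{on }\R^d\times\{0\}.
\end{array}\right.
\end{equation}
The potential $W$ vanishes exactly at $\pm1$, and the mobility coefficients $m^\ep$ are bounded above and away from zero.

Morfe \cite{M1} treated the case $m^\ep(x,v)=m(\ep^{-1}x,v)$, with $m$ periodic and Lipschitz in its first argument. He proved that, as $\ep\to0^+$, the phases $\{u^\ep\approx\pm1\}$ are separated by an interface whose velocity $V$, normal $n$, and mean curvature $\kappa$ satisfy $\om(n)V=\kappa$ for an explicit $\om$.

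We remove the periodicity, the regularity in $x$, and the choice of scale. The law
\[
\om(x,n)V=\kappa
\]
turns out to be the sharp interface limit of \eqref{E:AC} \emph{if and only if} a one-dimensional average of $m^\ep$ converges weakly-$*$ to $\om$. The proof is quantitative, and the resulting rate appears to be new for periodic media as well.

\subsection{Motivation}
Following Taylor and Cahn \cite{TC}, one can view \eqref{E:AC} as the gradient flow of a homogeneous energy in a heterogeneous metric. It is natural to ask which features of the metric survive in the limit, especially when the medium is random.

The argument of \cite{M1} starts from the expansion of Barles and Souganidis \cite{BS} and is tied to the torus in two ways.
\begin{itemize}
\item[(i)] It uses bounded approximate correctors with uniformly small error. These exist when averages of the medium over large pieces of a hyperplane converge uniformly. This fails for a random checkerboard, which contains arbitrarily large monochromatic cubes.
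\item[(ii)] The directions without such correctors are handled by an argument that uses their countability.
\end{itemize}

We use a different mechanism. Since the \emph{energy} is translation invariant, \eqref{E:AC} implies a balance law in which $m^\ep$ is integrated over the region swept out by the interface. Only volume averages of the medium appear there, and no direction is exceptional. The work lies in turning this weak information into a pointwise statement, and in propagating that statement through the singularities of the flow.

\subsection{Main results}
The potential is as in \cite{M1}: $W\in C^3([-1,1];[0,\infty))$ and
\begin{equation}\label{A:W}
\begin{gathered}
\{W=0\}=\{-1,1\},\quad\{W'=0\}=\{-1,0,1\},\quad W''(\pm1)>0>W''(0),\\
W'>0\text{ in }(-1,0),\qquad W'<0\text{ in }(0,1).
\end{gathered}
\end{equation}
Put $f=\sqrt{2W}$ and $c_W=\int_{-1}^1f$. The standing wave $q$ solves $\dot q=f(q)$, $q(0)=0$.

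Fix $0<\theta\le\Theta$, $H>0$, and a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$. Let $\cM$ be the set of Borel functions $m:\R^d\times\R^d\to[\theta,\Theta]$ that are continuous in $v\neq0$ and satisfy
\begin{equation}\label{A:m}
|m(x,v')-m(x,v)|\le\omega(s)\quad\text{if }|v|\le1+\max f,\ |v'-v|\le s|v|,\ 0<s\le1.
\end{equation}
Only measurability is asked in $x$. Each mobility allowed in \cite{M1} lies in $\cM$ for a suitable $\omega$, together with all its spatial dilations. So do the continuous functions of $v/|v|$ proposed in \cite{TC}.

By a \emph{solution} of \eqref{E:AC} we mean any locally uniform subsequential limit of the classical solutions obtained by mollifying $m^\ep$ and $u_0$. Solutions exist, and under the hypotheses of \cite{M1} the only one is the viscosity solution considered there; see Appendix \ref{A:solutions}. Our results hold for every choice of solutions.

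For $m\in\cM$, $e\in S^{d-1}$, and $\delta>0$, define the \emph{layer average} and its local means by
\begin{gather*}
[m](x,e)=\frac1{c_W}\int_\R m(x,\dot q(s)e)\dot q(s)^2\,ds=\frac1{c_W}\int_{-1}^1m(x,f(s)e)f(s)\,ds,\\
[m]_\delta(x,e)=\fint_{B(x,\delta)}[m](y,e)\,dy.
\end{gather*}
The effective mobility $\om:\R^d\times S^{d-1}\to[\theta,\Theta]$ is assumed to satisfy
\begin{equation}\label{A:mbar}
|\om(x,e)-\om(y,e')|\le H|x-y|+\omega(|e-e'|)\quad\text{if }|e-e'|\le1.
\end{equation}
This is automatic for a weak-$*$ limit of layer averages that does not depend on $x$. Under \eqref{A:mbar}, the level set equation
\begin{equation}\label{E:eff}
\om(x,\widehat{D\bar u})\bar u_t-\tr\big((\mathrm{Id}-\widehat{D\bar u}\otimes\widehat{D\bar u})D^2\bar u\big)=0\quad\text{in }\R^d\times(0,\infty)
\end{equation}
has a comparison principle, and each bounded, uniformly continuous initial datum generates a unique bounded, continuous viscosity solution \cite{GGIS,Giga}.

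\begin{theorem}\label{T:main}
Assume \eqref{A:W} and \eqref{A:mbar}, and let $(m^\ep)_{\ep>0}\subseteq\cM$. The following are equivalent.
\begin{itemize}
\item[(a)] For each $e\in S^{d-1}$, $[m^\ep](\cdot,e)\to\om(\cdot,e)$ weakly-$*$ in $L^\infty(\R^d)$ as $\ep\to0^+$.
\item[(b)] For each $u_0\in UC(\R^d;[-1,1])$, if $u^\ep$ solves \eqref{E:AC} and $\bar u$ solves \eqref{E:eff} with $\bar u(\cdot,0)=u_0$, then $u^\ep\to\pm1$ locally uniformly in $\{\pm\bar u>0\}\cap\{t>0\}$.
\end{itemize}
\end{theorem}

For $m^\ep(x,v)=m(\ep^{-1}x,v)$, this says that the conclusion of \cite[Theorem 1]{M1} holds exactly when each $[m](\cdot,e)$ has a mean value. Periodic and almost periodic media are included, and so are random ones.

\begin{corollary}\label{C:random}
Let $m$ be a jointly measurable random element of $\cM$ that is stationary and ergodic under $\R^d$ or $\mathbb Z^d$ translations of $x$, and let $\om(e)=\mathbb E\int_{[0,1]^d}[m](y,e)\,dy$. Almost surely, for every choice of scales $l_\ep\to0^+$, statement (b) holds with $m^\ep(x,v)=m(l_\ep^{-1}x,v)$.
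\end{corollary}

A quantitative form of (a) gives a quantitative form of (b). The effective flow is not assumed to be smooth.

\begin{theorem}\label{T:rate}
Assume \eqref{A:W} and \eqref{A:mbar} with $\omega(s)=Hs^\alpha$, $\alpha\in(0,1]$. There is a $\gamma=\gamma(d,\alpha)>0$ with the following property. Given $T>0$ and a Lipschitz $u_0:\R^d\to[-1,1]$, let $\bar u$ solve \eqref{E:eff} with datum $u_0$. There is a $\delta_0>0$ such that, if $\ep\le\delta\le\delta_0$ and $m^\ep\in\cM$ satisfies
\[
|[m^\ep]_\delta(x,e)-\om(x,e)|\le\delta^{1/5}
\]
for all $e$ and all $x$ within distance $1$ of $\bigcup_{t\le T}\{|\bar u(\cdot,t)|\le\delta^\gamma\}$, then
\[
|u^\ep\mp1|\le\ep^{4/5}\quad\text{in }\{\pm\bar u\ge\delta^\gamma\}\cap\{\delta^{2/5}\le t\le T\}.
\]
\end{theorem}

\begin{corollary}\label{C:rate}
In the setting of Theorem \ref{T:rate}, let $m^\ep(x,v)=m(\ep^{-1}x,v)$, let $\om$ be the mean of $[m]$, and let $\ep$ be small. If $m$ is periodic in $x$, then
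\[
|u^\ep\mp1|\le\ep^{4/5}\quad\text{in }\{\pm\bar u\ge\ep^{\gamma/2}\}\cap\{\ep^{1/5}\le t\le T\}.
\]
If $m$ is stationary with a finite range of dependence and $u_0=-1$ outside a bounded set, the same bound holds with probability at least $1-\exp(-\ep^{-1/2})$.
\end{corollary}

Two questions are left open. The exponent $\gamma$ given by the proof is small, and we do not determine the optimal one. We also do not identify the limit flow when the weak-$*$ limit in (a) is merely measurable in $x$, a case outside the uniqueness theory for \eqref{E:eff} quoted above. Remark \ref{R:sharp} discusses two of the other hypotheses.

\subsection{Related literature}
For constant mobility, the link with mean curvature flow goes back to Allen and Cahn \cite{AC}. Convergence past singularities was proved by Evans, Soner, and Souganidis \cite{ESS}; see also Barles, Soner, and Souganidis \cite{BSS}, Barles and Souganidis \cite{BS}, and Ilmanen \cite{I1}.

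The closest work is \cite{M1}, where the formula for the periodic effective mobility appears. Its companion \cite{M2} treats level set equations with periodic coefficients. We are not aware of a homogenization result for \eqref{E:AC} in random media. Stochastic homogenization of forced curvature flows has been studied in the hyperbolic scaling, where the limit is of first order; see Armstrong and Cardaliaguet \cite{ArC} and Fischer and Ingmanns \cite{FI}. Heterogeneous \emph{energies} behave quite differently from heterogeneous mobilities. Feldman and Morfe \cite{FM} showed that they can pin interfaces, and Morfe and Wagner \cite{MW} showed that rare events can change the $\Gamma$-limit, depending on the ratio of scales. Corollary \ref{C:random} rules out both effects for \eqref{E:AC}.

Several of our tools are adapted from earlier work. The excess in Section \ref{S:heat} is the relative energy of Fischer, Laux, and Simon \cite{FLS} with a plane as reference surface. Extracting a linear equation from the stress tensor is a parabolic form of De Giorgi's harmonic approximation, used for the stationary Allen-Cahn equation by Wang \cite{Wang}. Section \ref{S:contact} combines Savin's measure estimate for sliding layers \cite{Savin} with the parabolic contact argument of Krylov and Tso \cite{Tso}. The barriers of Section \ref{S:balls} are of Fife-McLeod type \cite{FMc}. Section \ref{S:macro} is inspired by Ilmanen's proof of the avoidance principle by interposition \cite{I2}.

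\subsection{Outline of the paper}
Section \ref{S:strategy} states two local results and a global estimate, Theorem \ref{T:estimate}, and derives the convergence statements from them. Theorem \ref{T:estimate} is proved in Section \ref{S:macro}. Sections \ref{S:heat} and \ref{S:contact} deal with nearly flat interfaces, and Section \ref{S:balls} with balls. Section \ref{S:necessity} shows that (b) implies (a). The two appendices concern the notion of solution and the potential.

\subsection{Notation}
We write $x=(x',x_d)\in\R^{d-1}\times\R$, $e_d=(0,\dots,0,1)$, and $\hat p=p/|p|$. The gradient in $x'$ is $D'$, and $B'_s=\{|x'|<s\}\subseteq\R^{d-1}$. The indicator of $A$ is $\chi_A$. Positive constants $C,c$ depend only on $d,W,\theta,\Theta,H$ and may change from line to line.

\section{Strategy of Proof}\label{S:strategy}

\subsection{Classical solutions}
Let $m_k$ be the convolution of $m\in\cM$, in $(x,v)$, with a standard mollifier of radius $1/k$. Suppose $|v|\le\max f$ and $|v'-v|\le s|v|$ with $s\le1/2$. If $|v|\ge2/k$, then \eqref{A:m} bounds $|m_k(x,v')-m_k(x,v)|$ by $\omega(2s)$. Otherwise, $|D_vm_k|\le Ck$ bounds it by $Cs$. Hence, with $\omega_1(s)=\omega(2s)+Cs$ and $C\ge1$, each $m_k$ has the property
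\begin{equation}\label{E:regular}
|m(x,v')-m(x,v)|\le\omega_1(s)\quad\text{if }|v|\le\max f,\ |v'-v|\le s|v|,\ s\le1/2.
\end{equation}
Moreover, for fixed $\delta$,
\begin{equation}\label{E:mollify}
[m_k]_\delta\to[m]_\delta\quad\text{uniformly as }k\to\infty,
\end{equation}
by \eqref{A:m} and the fact that averages of $m(\cdot,v)$ over balls of radius $\delta$ are uniformly Lipschitz functions of the center.

A \emph{regular mobility} is a smooth function with values in $[\theta,\Theta]$ and bounded derivatives that satisfies \eqref{E:regular}. A \emph{classical solution} is a $[-1,1]$-valued solution of
\begin{equation}\label{E:classical}
m(x,\ep Du)u_t-\Delta u+\ep^{-2}W'(u)=0\quad\text{in }\R^d\times[0,\infty),
\end{equation}
with $m$ regular, such that $u_t,Du,D^2u,Du_t$ are continuous and bounded on finite time intervals. We estimate classical solutions, with constants independent of the derivatives of $m$, and then let $k\to\infty$.

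Two symmetries are used repeatedly. Replacing $u$, $W(s)$, $m(x,v)$, $\om(x,e)$ by $-u$, $W(-s)$, $m(x,-v)$, $\om(x,-e)$ exchanges the phases. Rigid motions preserve the hypotheses, and so does measuring space in units of $r\le1$ and time in units of $r^2$. The latter replaces $\ep$ and $\delta$ by $\ep/r$ and $\delta/r$.

\subsection{Balls and nearly flat interfaces}
The first local result only uses $\theta\le m\le\Theta$. It covers both the formation of a phase and its persistence.

\begin{prop}\label{P:ball}
There is a constant $C_1$ with the following property. Let $u$ be a classical solution with $u(\cdot,0)\ge\eta$ in $B(y,R)$, where $\eta\in(0,1)$ and $R\ge\ep$. If
\[
s(t):=C_1\Big(\frac tR+\frac\ep\eta+\ep\log\frac R\ep\Big)\le\frac R4,
\]
then
\[
u(x,t)\ge1-(1-\eta)\exp\Big(-\frac{\eta t}{C_1\ep^2}\Big)-\frac{\ep^2}{R^2}\quad\text{for }|x-y|\le R-s(t).
\]
\end{prop}

The second concerns interfaces of the form $\{x_d=\lambda g(x')\}$ with $\lambda$ small.

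\begin{definition}
A locally Lipschitz $g:\R^{d-1}\to\R$ is \emph{admissible} if $|g(0)|\le1$ and $|Dg(x')|\le1+|x'|$ almost everywhere.
\end{definition}

For $\mu\in[\theta,\Theta]$, the solution of $\mu G_t=\Delta G$ with datum $g$ is
\[
G_\mu[g](x',t)=\int g\big(x'+\sqrt{2t/\mu}\,z\big)\,\mathcal N(dz),
\]
where $\mathcal N$ is the standard Gaussian measure on $\R^{d-1}$. If $g$ is admissible and $0<t\le2$, then $G=G_\mu[g]$ satisfies
\begin{equation}\label{E:G}
\begin{gathered}
|g|\le\tfrac32+|x'|^2,\qquad|G|\le C(1+|x'|^2),\\
t^{-1/2}|G-g|+|DG|+t^{1/2}(|D^2G|+|G_t|)\le C(1+|x'|).
\end{gathered}
\end{equation}
Given an accuracy $\sigma\in(0,1)$ and a slope $\lambda>0$, we set
\[
\ell=\sigma^{-1},\qquad Z=B'_\ell\times(-1,1),\qquad\Sigma=B'_\ell\times(-\ell^3\lambda,\ell^3\lambda).
\]

\begin{prop}\label{P:flat}
There are an integer $N=N(d)\ge d+4$ and a constant $\sigma_0>0$ with the following property. Let $u$ be a classical solution, $g$ admissible, and $\mu\in[\theta,\Theta]$. Assume that
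\begin{equation}\label{E:small}
\begin{gathered}
\sigma\le\sigma_0,\qquad\omega_1(\sqrt\lambda)\le\sigma^N,\qquad\ep,\delta\le\lambda^4,\\
\int_\Sigma|[m]_\delta(x,e_d)-\mu|\,dx\le\sigma^N\lambda.
\end{gathered}
\end{equation}
If $u(\cdot,0)\ge1-\ep$ in $\{x_d>\lambda g(x')\}\cap B(0,\lambda^{-1})$ and $G_\mu[g](0,1)\le-\sigma$, then $u(0,1)\ge1-\ep$.
\end{prop}

The same threshold $1-\ep$ occurs in the hypothesis and in the conclusion, so the proposition can be iterated.

We record some elementary geometry for later use. Let $\lambda\le1/8$, $R_\lambda=1/(4\lambda)$, and $B^\pm=B(\pm(R_\lambda+2\lambda)e_d,R_\lambda)$. In $B^\pm$ we have $\pm x_d>2\lambda(1+|x'|^2)$. Thus, for admissible $g$,
\begin{equation}\label{E:Bpm}
B^\pm\subseteq\{\pm(x_d-\lambda g(x'))>\lambda/2\}\cap B(0,3R_\lambda).
\end{equation}
Also, for $A>0$,
\begin{equation}\label{E:shrunk}
\{(A+4)\lambda(1+|x'|^2)\le\pm x_d\le1\}\subseteq B\big(\pm(R_\lambda+2\lambda)e_d,R_\lambda-A\lambda\big).
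\end{equation}

\subsection{Steps of the proof}
Iterating the local results gives the next estimate. In it, $\bar u$ need not have the same initial datum as $u^\ep$.

\begin{theorem}\label{T:estimate}
For each $T>0$ there is a $\rho_0>0$, depending only on $T,d,W,\theta,\Theta,H$, with the following property. Let $u^\ep$ solve \eqref{E:AC} with $m^\ep\in\cM$, and let $\bar u$ be a bounded, continuous solution of \eqref{E:eff}. Let the positive numbers $\eta,\rho,r,\delta$ satisfy
\[
\rho\le\rho_0,\qquad\rho\le\eta\le1,\qquad\omega_1(r^{1/4})\le\rho^{3N},\qquad\ep,\delta\le r^5.
\]
Assume that
\begin{itemize}
\item[(i)] $u_0\ge\eta/2$ within distance $4\rho$ of $\{\bar u(\cdot,0)\ge\eta\}$;
\item[(ii)] $|[m^\ep]_\delta(x,e)-\om(x,e)|\le r$ for all $e$ and all $x$ within distance $1$ of $\bigcup_{t\le T}\{\bar u(\cdot,t)=\eta\}$.
\end{itemize}
Then $u^\ep\ge1-\ep^{4/5}$ in $\{\bar u\ge\eta\}\cap\{r^2\le t\le T\}$.
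\end{theorem}

\begin{proof}[Proof that (a) implies (b) in Theorem \ref{T:main}]
By symmetry, it is enough to treat a compact set $\mathcal K\subseteq\{\bar u>0\}\cap\{0<t\le T\}$. Let $\bar u^R$ solve \eqref{E:eff} with datum $\min\{u_0,\max\{R-|x|,-1\}\}$. By stability and comparison, $\bar u^R\to\bar u$ locally uniformly as $R\to\infty$. Fix $R$ and $\eta\in(0,1)$ with $\mathcal K\subseteq\{\bar u^R\ge\eta\}$. The set $\{\bar u^R\ge\eta\}\cap\{t\le T\}$ is bounded, by \eqref{E:avoid} below.

We apply Theorem \ref{T:estimate} to $\bar u^R$. Choose $\rho\le\min\{\rho_0,\eta\}$ so that (i) holds. Next choose $r$ so small that $\omega_1(r^{1/4})\le\rho^{3N}$, $Hr^5\le r/2$, and $\mathcal K\subseteq\{t\ge r^2\}$. Set $\delta=r^5$. The functions $[m^\ep]_\delta$ are equicontinuous in $(x,e)$. By (a), they converge locally uniformly to $\fint_{B(x,\delta)}\om(y,e)\,dy$, which is within $r/2$ of $\om(x,e)$. Hence (ii) holds for small $\ep$, and $u^\ep\ge1-\ep^{4/5}$ in $\mathcal K$.
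\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Take $\gamma=\alpha/(200N)$, $r=\delta^{1/5}$, $\eta=\delta^\gamma$, and $\rho=\delta^{2\gamma}$. For small $\delta$ we have $\omega_1(r^{1/4})\le C\delta^{\alpha/20}\le\rho^{3N}$ and $4\rho\,\mathrm{Lip}(u_0)\le\eta/2$. Apply Theorem \ref{T:estimate} to both phases.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:random} and \ref{C:rate}]
By the ergodic theorem, almost surely $[m](\cdot/l,e)\to\om(e)$ weakly-$*$ as $l\to0^+$, for all $e$ in a countable dense set. Equicontinuity in $e$ gives (a), which proves Corollary \ref{C:random}.

For Corollary \ref{C:rate}, take $\delta=\ep^{1/2}$. In the periodic case, $|[m^\ep]_\delta-\om|\le C\ep/\delta\le\delta^{1/5}$ everywhere. In the random case, divide the cubes of side $\ep$ into finitely many classes, each consisting of independent cubes. Hoeffding's inequality shows that, for each $(x,e)$, a deviation larger than $\delta^{1/5}/2$ has probability at most $C'\exp(-c'\ep^{1/5-d/2})$, with constants depending also on the range. The relevant $x$ lie in a fixed bounded set, and $[m^\ep]_\delta$ is $C/\delta$-Lipschitz in $x$ and H\"older in $e$. A union bound over a net of polynomial size in $\ep^{-1}$ finishes the proof, since $d/2-1/5>1/2$.
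\end{proof}

\section{Proof of Theorem \ref{T:estimate}}\label{S:macro}

\subsection{Sketch of proof}
We follow the distance between the set where $u^\ep$ is not close to $1$ and the set $\{\bar u\ge\eta\}$. Suppose it decreases during a time step of length $r^2$. Near the two points responsible, the sets can be bounded by nearly flat graphs. Both graphs move approximately by heat equations, with almost the same coefficient. It follows that the distance loses at most a factor $1-Cr^2$, so it stays positive up to time $T$. This section takes Propositions \ref{P:ball} and \ref{P:flat} for granted.

\subsection{The effective flow}
Let $\bar u$ be a continuous solution of \eqref{E:eff}, $\eta\in\R$, $F=\{\bar u\ge\eta\}$, and $F_t=\{\bar u(\cdot,t)\ge\eta\}$. Since \eqref{E:eff} is geometric, $\chi_F$ is a viscosity subsolution \cite{BSS,Giga}. Consequently, if $\phi$ is a smooth strict supersolution of \eqref{E:eff}, its restriction to $F\cap\{t\le t_0\}$ has no local minimum at a positive time. Taking $\phi=|x-y|^2+2dt/\theta$ gives
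\begin{equation}\label{E:avoid}
\dist(y,F_t)^2\le\dist(y,F_{t+s})^2+2ds/\theta\qquad(s,t\ge0).
\end{equation}
The next lemma is the counterpart of Proposition \ref{P:flat} for the effective flow. We decrease $\sigma_0$ if necessary.

\begin{lemma}\label{L:effective}
Let $g$ be admissible, $\mu\in[\theta,\Theta]$, $\sigma\le\sigma_0$, and $\lambda\le\sigma^8$. Assume that $|\om(x,e)-\mu|\le\sigma^5$ for $x\in Z$ and $|e-e_d|\le\sqrt\lambda$. If $F_0\cap B(0,\lambda^{-1})\subseteq\{x_d\ge\lambda g(x')\}$ and $G_\mu[g](0,1)\ge\sigma$, then $0\notin F_1$.
\end{lemma}

\begin{proof}
By \eqref{E:Bpm}, $F_0$ misses $B^-$. Hence \eqref{E:avoid} and \eqref{E:shrunk} give
\begin{equation}\label{E:Fconf}
x_d\ge-C\lambda(1+|x'|^2)\quad\text{in }F\cap(\overline Z\times[0,1]).
\end{equation}
Define
\[
\Gamma(x',t)=G_\mu[g](x',t+\sigma^4)-\sigma^{3/2}e^{At}(1+|x'|^2)^2,
\]
with $A=A(d,\theta)$ so large that $\Delta\Gamma-\mu\Gamma_t\ge\sigma^{3/2}$. Put $\phi=x_d-\lambda\Gamma$. By \eqref{E:G}, the quantities $\Gamma,D\Gamma,D^2\Gamma,\Gamma_t$ are bounded by $C\ell^3$ in $B'_\ell\times[0,1]$. Therefore $|\widehat{D\phi}-e_d|\le\sqrt\lambda$, and the left side of \eqref{E:eff}, evaluated at $\phi$, is at least
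\[
\lambda(\sigma^{3/2}-C\sigma^5\ell^3-C\lambda^2\ell^9)>0.
\]
So the minimum of $\phi$ over $F\cap(\overline Z\times[0,1])$, if this set is nonempty, is attained on the parabolic boundary of the cylinder.

That minimum is positive. At $t=0$ we have $\Gamma<g$ by \eqref{E:G}. For $|x'|=\ell$ we have $\Gamma\le C\ell^2-\ell^{5/2}$, and \eqref{E:Fconf} applies. On the top face $\phi\ge1-C\lambda\ell^3$, and the bottom face misses $F$ by \eqref{E:Fconf}. On the other hand, $\Gamma(0,1)\ge\sigma-C\sigma^{3/2}>0$, so $\phi(0,1)<0$. Thus $(0,1)\notin F$.
\end{proof}

\subsection{One time step}
Assume the hypotheses of Theorem \ref{T:estimate}. By \eqref{E:mollify} and the definition of a solution, it suffices to treat a classical solution $u$, with mobility $m$, for which (i) holds with $3\rho$ in place of $4\rho$ and (ii) holds with $2r$ in place of $r$. Set
\[
\sigma=\rho^3,\qquad A_t=\{u(\cdot,t)<1-\ep/r\}.
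\]
Since $\omega_1(s)\ge s$, we have $r\le\sigma^{4N}$. We take $\rho_0$ as small as needed.

\begin{lemma}\label{L:step}
Let $\rho^{3/2}\le\varrho\le\rho$ and $0\le t\le T-r^2$. If $\dist(A_t,F_t)\ge\varrho$, then $\dist(A_{t+r^2},F_{t+r^2})\ge(1-Cr^2)\varrho$.
\end{lemma}

\begin{proof}
Translate time and rescale by $r$, so that the two times become $0$ and $1$. The new parameters satisfy
\[
\tilde\ep=\ep/r\le r^4,\qquad\tilde\delta=\delta/r\le r^4,\qquad L=\varrho/r\in[r^{-3/4},r^{-1}],
\]
and $\dist(A_0,F_0)\ge L$. Let $p_1\in A_1$ and $p_2\in F_1$ be such that $L':=|p_2-p_1|<L$. We must show that $L-L'\le Cr^2L$.

\emph{Step 1: points of $A_0$ and $F_0$ near $p_1$ and $p_2$.} For $S=A$ and for $S=F$, and for $R\in[L/8,L/4]$,
\begin{equation}\label{E:back}
\dist(y,S_1)\le R\quad\Longrightarrow\quad S_0\cap B(y,R+C/L)\ne\emptyset.
\end{equation}
For $F$ this is \eqref{E:avoid}. For $A$ it follows from Proposition \ref{P:ball}, with $1-\tilde\ep$ in place of $\eta$, because $\tilde\ep\le L^{-4}$.

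Taking $y=p_1,p_2$ and $R=L/8$ gives $L'\ge2L/3$. This applies to any such pair, so $A_1\cap F_1=\emptyset$. Rotate coordinates so that $p_2-p_1=L'e_d$. Using \eqref{E:back} with $R=L/4$, we find $\xi_1,\xi_2$ with $|\xi_i|\le L/4+C/L$ and
\[
p_1+\tfrac L4e_d-\xi_1\in A_0,\qquad p_2-\tfrac L4e_d+\xi_2\in F_0.
\]
Let $\nu$ be the unit vector from the first of these points to the second. Then
\[
L\le(L'-L/2)\,e_d\cdot\nu+\xi_1\cdot\nu+\xi_2\cdot\nu.
\]
The first term is at most $L/2$, and each of the others is at most $L/4+C/L$. So the three terms are within $C/L$ of $L/2$, $L/4$, and $L/4$. It follows that
\[
|\nu-e_d|\le C/L,\qquad|\xi_i-\tfrac L4\nu|\le C,\qquad\big||\xi_i|^2-L^2/16\big|\le C.
\]
Hence $z_i=\xi_i-\frac L4e_d$ satisfies $|z_i|\le C$, and expanding $|\xi_i|^2$ gives $|z_i\cdot e_d|\le C/L$. By construction, $p_1-z_1\in A_0$ and $p_2+z_2\in F_0$.

\emph{Step 2: two graphs.} Let $X_1=(A_0-p_1)\cap B(0,L/8)$ and $X_2=(F_0-p_2)\cap B(0,L/8)$. For $x\in X_1$ and $y\in X_2$ we have $|L'e_d+y-x|\ge L$ and $L'+y_d-x_d>0$. Since $\sqrt{L^2-s^2}\ge L-s^2/L$ for $|s|\le L$, this implies
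\[
L(x_d-y_d)\le|x'-y'|^2-L(L-L').
\]
For $\xi\in\R^{d-1}$, define
\[
g_1(\xi)=\sup_{x\in X_1}\{Lx_d-3|x'-\xi|^2\},\qquad g_2(\xi)=\inf_{y\in X_2}\{Ly_d+3|y'-\xi|^2\}.
\]
Then, for all $\xi,\tilde\xi$,
\begin{equation}\label{E:coupling}
g_1(\xi)-g_2(\tilde\xi)\le3|\xi-\tilde\xi|^2-L(L-L').
\end{equation}
Together with $-z_1\in X_1$ and $z_2\in X_2$, this gives
\[
-C(1+|\xi|^2)\le g_1(\xi)\le g_2(\xi)\le C(1+|\xi|^2).
\]
The functions $3|\xi|^2+g_1$ and $3|\xi|^2-g_2$ are convex, so $|Dg_i|\le C(1+|\xi|)$. Fix a constant $K\ge8$ such that $g_1/K$ and $g_2/K$ are admissible, and set $\lambda=K/L\in[r,r^{1/2}]$. Then $B(0,\lambda^{-1})\subseteq B(0,L/8)$ and
\[
X_1\subseteq\{x_d\le\lambda g_1(x')/K\},\qquad X_2\subseteq\{x_d\ge\lambda g_2(x')/K\}.
\]

\emph{Step 3: two heat flows.} Let $\mu_i=\om(p_i,e_d)$. In the present variables $\om$ is $Hr$-Lipschitz in $x$, so $|\mu_1-\mu_2|\le H\varrho$. As $p_1\notin F_1$, the segment $[p_1,p_2]$ meets $\{\bar u(\cdot,1)=\eta\}$. Thus (ii) applies in $p_1+\Sigma$, and
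\[
\int_{p_1+\Sigma}|[m]_{\tilde\delta}(x,e_d)-\mu_1|\,dx\le Cr\ell^{d+3}\lambda\le\sigma^N\lambda.
\]
Furthermore, $\omega_1(\sqrt\lambda)\le\omega_1(r^{1/4})\le\sigma^N$ and $\tilde\ep,\tilde\delta\le\lambda^4$. So \eqref{E:small} holds with origin $p_1$. Since $p_1\in A_1$, Proposition \ref{P:flat} forces $G_{\mu_1}[g_1](0,1)>-K\sigma$. Likewise $2Hr\ell+\omega(\sqrt\lambda)\le\sigma^5$, and Lemma \ref{L:effective} with origin $p_2$ forces $G_{\mu_2}[g_2](0,1)<K\sigma$.

Insert $\xi=\sqrt{2/\mu_1}\,z$ and $\tilde\xi=\sqrt{2/\mu_2}\,z$ in \eqref{E:coupling} and integrate against $\mathcal N$. Since $\sigma\le\varrho^2$, we obtain
\[
L(L-L')\le2K\sigma+C|\mu_1-\mu_2|^2\le C\varrho^2=Cr^2L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:estimate}]
Let $t_0\in[r^2,2r^2]$. By \eqref{E:avoid}, $F_{t_0}$ lies within distance $\rho$ of $F_0$. If $\dist(x,F_0)\le2\rho$, then $u(\cdot,0)\ge\eta/2$ in $B(x,\rho)$. Since $\eta\ge\rho$, Proposition \ref{P:ball} gives
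\[
u(x,t_0)\ge1-\exp\Big(-\frac{\rho r^2}{2C_1\ep^2}\Big)-\frac{\ep^2}{\rho^2}\ge1-\frac\ep r.
\]
Hence $\dist(A_{t_0},F_{t_0})\ge\rho$.

With $C$ as in Lemma \ref{L:step}, require $\rho_0^{1/2}\le e^{-2CT}$. Induction then shows that, at each time $t_0+jr^2\le T$, the distance is at least $(1-Cr^2)^j\rho\ge\rho^{3/2}$. Every $t\in[r^2,T]$ has this form for some $t_0$. Therefore $u(\cdot,t)\ge1-\ep/r\ge1-\ep^{4/5}$ in $F_t$.
\end{proof}

\section{Approximation by the Heat Equation}\label{S:heat}

In this section and the next we prove Proposition \ref{P:flat}, whose hypotheses are in force throughout. Here we construct a solution $w\le u$ and show that it has very little energy near the point $(0,1)$. In Section \ref{S:contact} we show that this forces $w(0,1)\ge1-\ep$.

The integer $N\ge d+4$ is fixed at the end, and $\sigma_0$ is then taken small depending on $N$. Write $G=G_\mu[g]$ and $\varkappa=\sigma^N$, so that $\sqrt\lambda\le\omega_1(\sqrt\lambda)\le\varkappa$. The notation $A\lesssim B$ means $A\le C\ell^jB$, where $j$ depends only on $d$ and \emph{neither $C$ nor $j$ depends on $N$}.

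\subsection{The comparison solution}
To a function $w$ we associate
\begin{gather*}
\psi=\Phi(w),\quad\text{where }\Phi(s)=\frac1{c_W}\int_{-1}^sf,\qquad P=\ep Dw-f(w)e_d,\\
\cE=\frac\ep2|Dw|^2+\frac{W(w)}\ep,\qquad\cX=\frac{|P|^2}{2\ep}=\cE-c_W\partial_d\psi.
\end{gather*}
We call $\cX$ the excess. Note that $0\le\psi\le1$.

\begin{lemma}\label{L:w}
There is a classical solution $w\le u$ of \eqref{E:classical} with the following properties.
\begin{itemize}
\item[(i)] $w(\cdot,0)=-1$ in $\{x_d\le\lambda g\}$, and $w(\cdot,0)\ge1-2\ep$ in $\{x_d\ge\lambda g+2\lambda^2\}\cap B(0,3R_\lambda)$.
\item[(ii)] For some constant $C_2$, if $0\le t\le1$ and $C_2\lambda(1+|x'|^2)\le\pm x_d\le1$, then
\[
\pm w(x,t)\ge1-2\ep e^{-ct/\ep^2}-16\ep^2\lambda^2.
\]
\item[(iii)] $\displaystyle\sup_{0\le t\le1}\int_Z\cX\,dx+\int_0^1\!\!\int_Z\ep w_t^2\,dx\,dt\lesssim\lambda^2$.
\end{itemize}
\end{lemma}

\begin{proof}
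Let $\mathsf d_1=x_d-\lambda g(x')-\lambda^2$, $\mathsf d_2=\lambda^{-1}-|x|-\lambda^2$, $\mathsf d=\min\{\mathsf d_1,\mathsf d_2\}$, and
\[
w_0=\max\{q(\mathsf d/\ep)-\ep,-1\}.
\]
Since $\lambda^2/\ep\ge\ep^{-1/2}$, the decay estimate \eqref{E:q} shows that $w_0=-1$ in $\{\mathsf d\le-\lambda^2/2\}$ and $w_0\ge1-2\ep$ in $\{\mathsf d\ge\lambda^2/2\}$. Also $w_0\le1-\ep$.

We estimate the excess of $w_0$. Almost everywhere in $\{w_0=-1\}$ we have $P=0$. In $B(0,R_\lambda)$ we have $\mathsf d=\mathsf d_1$, and since $f$ is Lipschitz,
\[
|P|\le\lambda(1+|x'|)\dot q(\mathsf d_1/\ep)+C\ep.
\]
In the rest of $B(0,\lambda^{-1})$, $|P|\le C(\dot q(\mathsf d_1/\ep)+\dot q(\mathsf d_2/\ep)+\ep)$. Using $\sigma\ge\sqrt\lambda$, we find
\begin{equation}\label{E:initial}
\int_{\R^d}e^{-\sigma|x|}\cX\,dx\lesssim\lambda^2+\ep+\lambda^{1-d}e^{-\sigma R_\lambda}\lesssim\lambda^2.
\end{equation}
Mollify $w_0$ at a scale so small that \eqref{E:initial}, (i), and $w_0\le u(\cdot,0)$ all hold. Let $w$ be the classical solution with this datum. Then $w\le u$ by comparison.

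By \eqref{E:Bpm}, Proposition \ref{P:ball} applies to $\pm w$ in $B^\pm$ with $\eta=1-2\ep$ and $s(1)\le C\lambda$. Together with \eqref{E:shrunk}, this gives (ii).

For (iii), let $a(x,t)=m(x,\ep Dw(x,t))\in[\theta,\Theta]$. The equation gives
\[
\cX_t=\dv(w_tP)-\ep aw_t^2.
\]
Integrating by parts and using Young's inequality, we obtain
\[
\frac d{dt}\int e^{-\sigma|x|}\cX\,dx+\frac\theta2\int e^{-\sigma|x|}\ep w_t^2\,dx\le\frac{\sigma^2}\theta\int e^{-\sigma|x|}\cX\,dx.
\]
The weight is at least $e^{-2}$ in $Z$, so (iii) follows from \eqref{E:initial} and Gronwall's inequality.
\end{proof}

Since $\cE=\cX+c_W\partial_d\psi$, we have $\int_Z\cE\lesssim1$. Also $\ep|D'w|^2\le2\cX$. By the Cauchy-Schwarz inequality, for each $t\in[0,1]$,
\begin{equation}\label{E:space}
\int_ZW(w)\lesssim\ep,\qquad\int_Z|D\psi|\lesssim1,\qquad\int_Z|D'\psi|\lesssim\lambda,
\end{equation}
and moreover
\begin{equation}\label{E:time}
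\int_0^1\!\!\int_Zf(w)|w_t|\lesssim\lambda,\qquad\int_0^1\!\!\int_Z|P||w_t|\lesssim\lambda^2.
\end{equation}
Finally, $C_2(1+\ell^2)\le\ell^3$ and $\ell^3\lambda\le1/4$, so (ii) gives
\begin{equation}\label{E:outside}
|w-\sgn x_d|\le3\ep\quad\text{in }(Z\setminus\Sigma)\times[0,1].
\end{equation}

\subsection{The height function}
For $x'\in B'_\ell$ and $t\in[0,1]$, define
\[
h(x',t)=\int_{-1}^1\big(\chi_{\{x_d>0\}}-\psi\big)\,dx_d\in[-1,1].
\]
By \eqref{E:outside}, \eqref{E:space}, and Lemma \ref{L:w}(i),
\begin{equation}\label{E:h}
|h|\lesssim\lambda,\qquad\int_{B'_\ell}|D'h(\cdot,t)|\lesssim\lambda,\qquad|h(\cdot,0)-\lambda g|\le C\lambda^2.
\end{equation}
All of the averaging takes place in the next lemma.

\begin{lemma}\label{L:weak}
Let $t_1\in(0,1]$ and $\zeta\in C_c^\infty(B'_\ell\times[0,t_1])$. Then
\[
\bigg|\Big[\mu\int h\zeta\,dx'\Big]_{t=0}^{t=t_1}-\int_0^{t_1}\!\!\int h(\mu\zeta_t+\Delta\zeta)\,dx'\,dt\bigg|\lesssim\varkappa\lambda\|\zeta\|_{C^2},
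\]
where the norm is taken in the variables $(x',t)$.
\end{lemma}

\begin{proof}
Assume $\|\zeta\|_{C^2}=1$. Multiplying the equation by $\ep\partial_dw$ gives
\begin{equation}\label{E:stress}
\ep a\,w_t\,\partial_dw=\dv_{x'}(\ep\,\partial_dw\,D'w)+\partial_d\big(\ep(\partial_dw)^2-\cE\big).
\end{equation}
Test this with $\zeta(x',t)\xi(x_d)$, where $\xi\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-1/2,1/2]$. We examine the three terms from right to left.

Where $\xi'\ne0$, \eqref{E:outside} gives
\[
|\ep(\partial_dw)^2-\cE|\le\cE\le C(\cX+\ep^{-1}f(w)^2)\le C(\cX+\ep),
\]
so the last term contributes $\lesssim\lambda^2$. Next,
\[
\ep\,\partial_dw\,D'w=c_WD'\psi+\ep^{-1}P_dP',
\]
and the second summand contributes $\lesssim\lambda^2$. For the left side, we use \eqref{E:regular} where $|P|\le\sqrt\lambda f(w)$, and the bound $f(w)\le|P|/\sqrt\lambda$ elsewhere. This gives
\[
\big|\ep a\,\partial_dw-m(x,f(w)e_d)f(w)\big|\le\omega_1(\sqrt\lambda)f(w)+2\Theta\lambda^{-1/2}|P|.
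\]
By \eqref{E:time}, the resulting error is $\lesssim\varkappa\lambda+\lambda^{3/2}\lesssim\varkappa\lambda$. If we set
\[
\Psi(x,s)=\frac1{c_W}\int_{-1}^sm(x,f(s')e_d)f(s')\,ds',
\]
we have shown that
\begin{equation}\label{E:balance}
\bigg|\iint\zeta\xi\,\partial_t\big(\Psi(x,w)\big)+\iint\xi\,D'\psi\cdot D'\zeta\bigg|\lesssim\varkappa\lambda.
\end{equation}

Let $M=[m](\cdot,e_d)$ and $\phi=\xi(\chi_{\{x_d>0\}}-\psi)$. The function $\Psi(x,s)-M(x)\Phi(s)$ vanishes at $s=\pm1$, and its derivative in $s$ is bounded by $Cf(s)$. Hence it is bounded by $CW(s)$. Integrate by parts in \eqref{E:balance} and use the first bound in \eqref{E:space}. Since $M\xi\chi_{\{x_d>0\}}$ does not depend on $t$ and $\xi\chi_{\{x_d>0\}}$ does not depend on $x'$, we obtain
\[
\bigg|\Big[\int M\phi\zeta\,dx\Big]_{t=0}^{t=t_1}-\iint(M\phi\zeta_t+\phi\Delta\zeta)\bigg|\lesssim\varkappa\lambda.
\]

It remains to replace $M$ by $\mu$. Fix a time, and let $\beta$ be either $\phi\zeta$ or $\phi\zeta_t$, extended by zero outside $Z$. By \eqref{E:space}, its total variation is $\lesssim1$. Averaging over balls of radius $\delta$ is self-adjoint and changes $\beta$ in $L^1$ by at most $\delta$ times its total variation. Thus, with $M_\delta=[m]_\delta(\cdot,e_d)$,
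\[
\Big|\int(M-M_\delta)\beta\Big|\lesssim\delta\le\varkappa\lambda.
\]
We have $|\beta|\le1$ in $\Sigma$ and $|\beta|\le C\ep$ outside $\Sigma$. So \eqref{E:small} gives $|\int(M_\delta-\mu)\beta|\lesssim\varkappa\lambda$. Finally, $|\int\phi\,dx_d-h|\le C\ep$ by \eqref{E:outside}.
\end{proof}

\begin{lemma}\label{L:L1}
For each $t_1\in(0,1]$, $\int_{B'_1}|\lambda^{-1}h(\cdot,t_1)-G(\cdot,t_1)|\,dx'\lesssim\varkappa^{1/5}$.
\end{lemma}

\begin{proof}
Put $Y=\lambda^{-1}h-G$ and $s=\varkappa^{1/5}$. Let $\zeta_1$ be the mollification of $\chi_{B'_1}\sgn Y(\cdot,t_1)$ at scale $s$. By \eqref{E:h} and \eqref{E:G}, $\int_{B'_2}|D'Y(\cdot,t_1)|\lesssim1$. Hence
\[
\Big|\int_{B'_1}|Y(\cdot,t_1)|-\int Y(\cdot,t_1)\zeta_1\Big|\lesssim s.
\]
Solve $\mu\zeta_t+\Delta\zeta=0$ backward from $\zeta(\cdot,t_1)=\zeta_1$. Multiply the solution by a cutoff that equals $1$ in $B'_{\ell/2}$ and is supported in $B'_\ell$, and call the product $\zeta$. Then $|\zeta|\le1$ and $\|\zeta\|_{C^2}\le Cs^{-4}$. The Gaussian decay of the heat kernel gives $|\mu\zeta_t+\Delta\zeta|\le Ce^{-c\ell^2}\le\varkappa$.

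The expression estimated in Lemma \ref{L:weak} vanishes when $h$ is replaced by $\lambda G$. That lemma and \eqref{E:h} therefore give
\[
\Big|\int Y(\cdot,t_1)\zeta_1\Big|\lesssim\varkappa s^{-4}+\varkappa+\lambda\lesssim s.\qedhere
\]
\end{proof}

\subsection{Energy above the graph}
Recall that $G(0,1)\le-\sigma$. By \eqref{E:G}, we can fix $\tau=c\sigma$ so that $G\le-3\tau$ in $B'_\tau\times[1-\tau,1]$. Let
\[
U=B'_\tau\times(-\lambda\tau,1)\times(1-\tau,1).
\]

\begin{lemma}\label{L:upper}
$\int_U\cE\,dx\,dt\lesssim\varkappa^{1/5}$.
\end{lemma}

\begin{proof}
Fix $(x',t)\in B'_\tau\times(1-\tau,1)$ and regard $\psi$ as a function of $x_d$. Then
\[
\int_{-\lambda\tau}^1\cE\,dx_d\le\int_{-1}^1\cX\,dx_d+c_W\big(1-\psi(-\lambda\tau)\big).
\]
By Lemma \ref{L:w}(iii), only the last term needs to be estimated. Let $J=\int_{-1}^1(\partial_d\psi)_-\,dx_d$, and note that $c_WJ\le\int_{-1}^1\cX\,dx_d$. By Lemmas \ref{L:w} and \ref{L:L1}, the set of $(x',t)$ where $J>1/4$ or $h>-2\lambda\tau$ has measure $\lesssim\varkappa^{1/5}$. On that set we use $1-\psi\le1$.

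At any other $(x',t)$, the definition of $h$ gives
\[
I:=\int_{-1}^h\psi\,dx_d=\int_h^1(1-\psi)\,dx_d.
\]
If $\psi(h)\le1/2$, then $\psi\le3/4$ on $[-1,h]$. Otherwise $\psi\ge1/4$ on $[h,1]$. In both cases
\[
I\le4\int_{-1}^1\psi(1-\psi)\,dx_d\le C\int_{-1}^1W(w)\,dx_d.
\]
On $[-2\lambda\tau,-\lambda\tau]\subseteq[h,1]$ we have $\psi\le\psi(-\lambda\tau)+J$, so
\[
1-\psi(-\lambda\tau)\le J+\frac I{\lambda\tau}.
\]
By \eqref{E:space}, the integral of the right side over these $(x',t)$ is $\lesssim\lambda^2+\ep/\lambda\lesssim\varkappa$.
\end{proof}

\section{Contact Points}\label{S:contact}

Lemma \ref{L:upper} does not by itself exclude a thin spike of the negative phase reaching $(0,1)$. We now show that such a spike would carry a definite amount of energy. The test functions are layers around large spheres. Varying their steepness, as well as their centers, produces a contact set of measure proportional to $\ep$.

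\begin{lemma}\label{L:lower}
If $w(0,1)<1-\ep$, then $\int_U\cE\,dx\,dt\ge c\tau^{3d+14}$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small and $\lambda\le\tau^5$. Set
\[
b=\ep\lambda,\qquad R=\tau^4/\lambda,\qquad V=3\lambda/\tau^2.
\]
By Lemma \ref{L:w}(ii),
\begin{equation}\label{E:top}
w>1-b\quad\text{in }\overline U\cap\{x_d\ge\lambda/\tau\}.
\end{equation}
Let $\mathcal P$ be the set of $(y,k)\in\R^d\times\R$ with
\[
|y'|\le\tau^3,\qquad R-\lambda\tau/2\le y_d\le R-\lambda\tau/4,\qquad1\le k\le1+b.
\]
Its measure is $c\,\ep\lambda^2\tau^{3d-2}$. For $(y,k)\in\mathcal P$, define
\[
\xi=x-y-V(1-t)e_d,\qquad\varphi(x,t;y,k)=k(R-|\xi|),\qquad v=q(\varphi/\ep)-b.
\]
In $\overline U$ we have $R/2\le|\xi|\le2R$, and therefore $|\varphi_t|+|D^2\varphi|\le C/R$.

\emph{Step 1: each $v$ touches $w$ inside $U$.} We have $\lambda\tau/(8\ep)\ge\ep^{-1/2}$ and $b\ge\ep^{5/4}$. By \eqref{E:q}, it follows that $v<-1$ where $|\xi|\ge R+\lambda\tau/8$, and $v>1-\ep$ where $|\xi|\le R-\lambda\tau/8$. At $(0,1)$,
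\[
|\xi|=|y|\le R-\lambda\tau/4+\tau^6/R\le R-\lambda\tau/8,
\]
so $v(0,1)>w(0,1)$.

On the parabolic boundary of $U$ we claim that $v<w$. Where $x_d\ge\lambda/\tau$, this is \eqref{E:top}. Where $x_d<\lambda/\tau$, we have $v<-1$, because
\begin{align*}
|\xi|&\ge R+\lambda\tau/2&&\text{if }x_d=-\lambda\tau,\\
|\xi|&\ge R+\lambda/\tau&&\text{if }t=1-\tau,\\
|\xi|^2&\ge(R-2\lambda/\tau)^2+\tau^2/4\ge(R+\lambda\tau)^2&&\text{if }|x'|=\tau.
\end{align*}
Hence there is a first time at which $v$ touches $w$ from below, and the contact occurs at a point of $U$.

\emph{Step 2: bounds at a contact point.} In the open set $\{w+b<1\}$, define $z$ by $w=q(z/\ep)-b$. With $q$ and its derivatives evaluated at $z/\ep$, the equation reads
\[
az_t-\Delta z=\frac{\ddot q}{\ep\dot q}(|Dz|^2-1)+\frac{W'(q)-W'(q-b)}{\ep\dot q}.
\]
At the contact point,
\[
z=\varphi,\qquad Dz=D\varphi,\qquad D^2(z-\varphi)\ge0,\qquad(\varphi-z)_t\ge0.
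\]
In particular $|Dz|=k\in[1,1+b]$. By \eqref{E:q} and Lemma \ref{L:W}, $az_t-\Delta z\ge c\lambda/\dot q-C\lambda$ there. Since $\lambda\le1/R$,
\[
a(\varphi-z)_t+\Delta(z-\varphi)+\frac{c\lambda}{\dot q}\le\frac CR.
\]
All three terms on the left are nonnegative. Thus $\dot q\ge c\tau^4$, and
\begin{equation}\label{E:contact}
|(z-\varphi)_t|+|D^2(z-\varphi)|\le\frac CR,\qquad\cE\ge\frac{\dot q^2}{2\ep}\ge\frac{c\tau^8}\ep.
\end{equation}

\emph{Step 3: the area formula.} Let $\mathcal O$ be the open subset of $U$ where $w+b<1$, $Dz\ne0$, and $z<R|Dz|$. It contains all the contact points. Define a $C^1$ map $\Pi=(y,k):\mathcal O\to\R^{d+1}$ by
\[
y=x-V(1-t)e_d+\Big(R-\frac z{|Dz|}\Big)\widehat{Dz},\qquad k=|Dz|.
\]
Then $(z,Dz)(x,t)=(\varphi,D\varphi)(x,t;\Pi(x,t))$ throughout $\mathcal O$, and $\Pi$ sends each contact point to the parameter that produced it. Differentiating the identity gives
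\[
\partial_{(x,t)}\big(z-\varphi,D(z-\varphi)\big)=\partial_{(y,k)}(\varphi,D\varphi)\;\partial_{(x,t)}\Pi,
\]
where the parameters are frozen on the left. Because $D(z-\varphi)=0$, the left side has determinant $\pm(z-\varphi)_t\det D^2(z-\varphi)$. Computing in an orthonormal frame containing $\hat\xi$, we find $|\det\partial_{(y,k)}(\varphi,D\varphi)|=k^d|\xi|^{1-d}$. So, at contact points, \eqref{E:contact} gives
\[
|\det\partial_{(x,t)}\Pi|\le CR^{-2}=C\lambda^2\tau^{-8}.
\]
Let $\mathcal C$ be the Borel subset of $\mathcal O$ where this inequality and $\cE\ge c\tau^8/\ep$ both hold. By Step 1, $\Pi(\mathcal C)\supseteq\mathcal P$. The area formula shows that $\mathcal C$ has measure at least $c\,\ep\tau^{3d+6}$. Integrating $\cE$ over $\mathcal C$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flat}]
If $w(0,1)<1-\ep$, then Lemmas \ref{L:upper} and \ref{L:lower} give $\sigma^{3d+14}\le C\sigma^{N/5-j}$, where $j=j(d)$ is a positive integer and $C,j$ do not depend on $N$. This is false for $N=5(j+3d+15)$ and small $\sigma_0$. Hence $u(0,1)\ge w(0,1)\ge1-\ep$.
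\end{proof}

\section{Shrinking Subsolutions}\label{S:balls}

\begin{proof}[Proof of Proposition \ref{P:ball}]
By scaling we may take $y=0$ and $R=1$. The condition $s(t)\le1/4$ implies $\ep\le\eta/(4C_1)$, so $\ep$ is small when $C_1$ is large. Fix a smooth $n:\R^d\to[0,\infty)$ with $n(x)=|x|$ for $|x|\ge1/2$ and $n\le1/2$ elsewhere. By \eqref{E:q}, there is an $S_0=C\ep\log(1/\ep)$ with $1-|q(\pm S_0/\ep)|\le\ep^2/2$. With $c_0,C_0$ as in Lemma \ref{L:W}, let
\begin{gather*}
\nu=\frac{c_0\eta}{4\Theta\ep^2},\qquad\beta(t)=(1-\eta)e^{-\nu t}+\frac{\ep^2}2\le1-\frac\eta2,\\
S(t)=S_0+\frac1\theta\int_0^t\Big(\|\Delta n\|_\infty+\frac{C_0\beta}\ep\Big)\,dt'.
\end{gather*}
If $C_1$ is large, then $S(t)+S_0\le s(t)$ and $\nu\ge\eta/(C_1\ep^2)$. On the time interval where $s\le1/4$, consider
\[
v(x,t)=q\Big(\frac{1-S(t)-n(x)}\ep\Big)-\beta(t).
\]
We have $v(\cdot,0)\le\eta$, and $v\le-1$ for $|x|\ge1$.

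Let $a=m(x,\ep Du)$. At points where $v\ge-1$, Lemma \ref{L:W} gives
\begin{align*}
av_t-\Delta v+\frac{W'(v)}{\ep^2}
&=\frac{\dot q}\ep(\Delta n-a\dot S)-a\dot\beta+\frac{\ddot q}{\ep^2}(1-|Dn|^2)+\frac{W'(q-\beta)-W'(q)}{\ep^2}\\
&\le-\frac{c_0\eta\beta}{4\ep^2}+\frac{\ddot q}{\ep^2}(1-|Dn|^2).
\end{align*}
The last term vanishes unless $|x|\le1/2$. There the argument of $q$ is at least $1/(4\ep)$, so the term is at most $C\ep^{-2}e^{-c/\ep}$. Since $\eta\beta\ge\ep^3/2$, the right side is negative.

Thus, in the set $\{v>u\}$, the function $v-u$ is a subsolution of a linear parabolic equation with bounded coefficients. The maximum principle in $B(0,1)$ gives $v\le u$. Finally, if $|x|\le1-s(t)$, then $1-S(t)-n(x)\ge S_0$, and so $v(x,t)\ge1-\ep^2/2-\beta(t)$.
\end{proof}

\section{Necessity of Weak Convergence}\label{S:necessity}

\begin{proof}[Proof that (b) implies (a) in Theorem \ref{T:main}]
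Suppose (a) fails in some direction, which we take to be $e_d$. Along a sequence $\ep_j\to0$, the functions $[m^{\ep_j}](\cdot,e_d)$ converge weakly-$*$ to a function $M$, with values in $[\theta,\Theta]$, that differs from $\om(\cdot,e_d)$ on a set of positive measure. The cylinders $B'_s\times(-s^2,s^2)$ are the balls of a metric for which Lebesgue measure is doubling, so the Lebesgue differentiation theorem applies to them. After a translation, we may assume that
\begin{equation}\label{E:Lebesgue}
\lim_{s\to0^+}\fint_{B'_s\times(-s^2,s^2)}|M-\mu_1|\,dx=0,\quad\text{where }\mu_1\ne\mu_2:=\om(0,e_d).
\end{equation}

Let $g(x')=c_*\big(|x'|^2-(d-1)(\mu_1^{-1}+\mu_2^{-1})\big)$. Then
\[
G_{\mu_2}[g](0,1)=-G_{\mu_1}[g](0,1)=c_*(d-1)(\mu_2^{-1}-\mu_1^{-1}).
\]
Choose a small $c_*$ of the appropriate sign, and then $\sigma\le\sigma_0$, so that this number is at least $2\sigma$ and $g^\pm=g\pm\sigma$ are admissible. Then
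\[
G_{\mu_1}[g^+](0,1)\le-\sigma,\qquad G_{\mu_2}[g^-](0,1)\ge\sigma.
\]

Now rescale space by $\lambda$ and time by $\lambda^2$. The set $\lambda\Sigma$ lies in the cylinder with $s=\ell^{3/2}\lambda$. So \eqref{E:Lebesgue} gives $\int_\Sigma|M(\lambda x)-\mu_1|\,dx=o(\lambda)$. Fix $\lambda$ so small that this integral is less than $\sigma^N\lambda$, that $\omega_1(\sqrt\lambda)\le\sigma^N$, and that the rescaled $\om$ satisfies the hypothesis of Lemma \ref{L:effective} with $\mu=\mu_2$.

The averages of $M$ over balls of radius $\delta$ converge to $M$ in $L^1_{\rm loc}$ as $\delta\to0$. For fixed $\delta$, they are the pointwise limits of $[m^{\ep_j}]_\delta(\cdot,e_d)$. Hence we can fix $\delta$ so that the rescaled problem satisfies \eqref{E:small} with $\mu=\mu_1$ for all large $j$. By \eqref{E:mollify}, the same is true of sufficiently fine mollifications of $m^{\ep_j}$.

Choose $u_0\in UC(\R^d;[-1,1])$ such that $u_0(\lambda\,\cdot)$ equals $1$ near the compact set $\{x_d\ge\lambda g^+\}\cap\overline{B(0,\lambda^{-1})}$ and equals $-1$ on $\{x_d\le\lambda g^-\}\cap\overline{B(0,\lambda^{-1})}$. Proposition \ref{P:flat} gives $u^{\ep_j}(0,\lambda^2)\ge1-\ep_j/\lambda$ for large $j$. Lemma \ref{L:effective}, with $\eta=0$, gives $\bar u(0,\lambda^2)<0$. This contradicts (b).
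\end{proof}

\begin{remark}\label{R:sharp}
Theorem \ref{T:main} does not extend in either of the following two directions.

(i) The mobility may not oscillate in time. If $m^\ep=m(t/\ep)$ with $m$ periodic and non-constant, a change of time reduces \eqref{E:AC} to the usual Allen-Cahn equation. The effective coefficient is then the harmonic mean of $m$, which is not its weak limit.

(ii) For $d\ge3$, boundedness cannot be replaced by integrability in Corollary \ref{C:random}. Let $m=m(y)$ take independent values on the unit cubes, with $\mathbb P(m>s)=s^{-p}$ for $s\ge1$ and $1<p<d/2$, and let $l_\ep=\ep$. Choose $\nu>0$ with $(2+\nu)p<d$. With probability tending to one, a given ball contains a cube of side $\ep$, with center $x_\ep$, on which $m^\ep\ge\ep^{-2-\nu}$. In that cube, the barriers
\[
u_0(x_\ep)\pm\big(o(1)+8\ep^{-2}|x-x_\ep|^2+C\ep^\nu t\big)
\]
show that $u^\ep(x_\ep,t)-u_0(x_\ep)\to0$ for bounded $t$. So uniform convergence fails in any ball that the effective interface has swept across.
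\end{remark}

\appendix

\section{Existence and Uniqueness}\label{A:solutions}

Here $\ep$ is fixed, and we scale it to $1$.

\subsection{Regular mobilities}
Let $m$ be regular, and let $u_0:\R^d\to[-1,1]$ be smooth with bounded derivatives. Extend $W$ to a $C^3$ function on $\R$. We use the standard parabolic theory in \cite{Lieb}. There is a solution for a short time, and $|u|\le1$ by the maximum principle. The derivative $p=u_t$ solves
\[
m(x,Du)p_t+u_tD_vm(x,Du)\cdot Dp-\Delta p+W''(u)p=0.
\]
Therefore
\begin{equation}\label{E:ut}
|u_t|+|\Delta u|\le Ce^{Ct}(1+\|\Delta u_0\|_\infty),
\end{equation}
independently of the derivatives of $m$. This bounds $Du$ in a parabolic H\"older space. Schauder estimates for $u$ and $Du$ then show that $u$ is a global classical solution. The difference of two classical solutions solves a linear equation with bounded coefficients, so the comparison principle holds.

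\subsection{General mobilities}
Let $m\in\cM$ and $u_0\in UC(\R^d;[-1,1])$. Let $u_k$ be the classical solutions with mollified data.

\begin{prop}
The sequence $(u_k)$ is precompact for local uniform convergence in $\R^d\times[0,\infty)$. If $m$ is continuous, every limit is a viscosity solution. If $m$ is locally uniformly continuous in $v\in\R^d$, uniformly in $x$, then the limit is unique. In that case, if $u_0$ has bounded second derivatives, the limit solves \eqref{E:AC} almost everywhere.
\end{prop}

\begin{proof}
The Krylov-Safonov estimate gives equicontinuity for $t>0$, and quadratic barriers give it at $t=0$. The second claim is the stability of viscosity solutions.

Now assume the stated continuity in $v$, and let $D^2u_0$ be bounded. By \eqref{E:ut}, along a subsequence $Du_k$ converges locally uniformly, while $\partial_tu_k$ and $\Delta u_k$ converge weakly-$*$. So the equation holds almost everywhere in the limit. The difference $z$ of two such limits, with possibly different data, lies in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$. On a finite time interval it satisfies
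\[
z_t-a^{-1}\Delta z\le C|z|+\tilde\omega(|Dz|),
\]
where $\theta\le a\le\Theta$, $C=\|W''\|_\infty/\theta$, and $\tilde\omega$ is a modulus. Apply the maximum principle for strong solutions \cite{Tso} with the barrier
\[
e^{(C+1)t}\big(\|z(\cdot,0)\|_\infty+\nu+\nu'\sqrt{1+|x|^2}\big),
\]
and let $\nu'\to0$ and then $\nu\to0$. This gives $\|z(\cdot,t)\|_\infty\le e^{(C+1)t}\|z(\cdot,0)\|_\infty$. The same bound holds for the mollified problems. Uniqueness for general $u_0$ follows by uniform approximation.
\end{proof}

Under the hypotheses of \cite{M1}, bounded viscosity solutions are unique \cite[Appendix B]{M1}, so the two notions of solution agree.

\section{The Potential and the Standing Wave}\label{A:potential}

By \eqref{A:W}, $f(s)$ is comparable to $1-s^2$, and $|W'|\le Cf$. Hence $f$ is Lipschitz on $[-1,1]$ and $\Phi(1-\Phi)\le CW$. From $\dot q=f(q)$ we get
\begin{equation}\label{E:q}
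\ddot q=W'(q),\qquad|\ddot q|\le C\dot q,\qquad\dot q(s)+1-|q(s)|\le Ce^{-c|s|}.
\end{equation}

\begin{lemma}\label{L:W}
There are $c_0,C_0>0$ such that, for $s\in[-1,1]$ and $0\le\beta\le\min\{1,1+s\}$,
\[
W'(s-\beta)-W'(s)\le\beta\big(C_0f(s)-c_0(1-\beta)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{A:W}, $W'(1-\beta)\le-c\beta(1-\beta)$ for $\beta\in[0,1]$. This is the claim at $s=1$. On $[0,1]$, the left side is $\beta\|W'''\|_\infty$-Lipschitz in $s$, and $1-s\le Cf(s)$. This proves the claim for $s\ge0$. For $s$ near $-1$, we have $W''\ge c$ on $[s-\beta,s]$, so the left side is at most $-c\beta$. For the remaining $s$, the left side is at most $C\beta$ while $f(s)\ge c$, and it suffices to enlarge $C_0$.
\end{proof}

\end{document}
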